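\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rSp}{\mathrm{Sp}}
\newcommand{\rSU}{\mathrm{SU}}
\newcommand{\rSO}{\mathrm{SO}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
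\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\textbf{Closed Weingarten formulas for Bogoliubov--de Gennes, special, and exceptional symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weingarten functions of classes D~III and C~I are shown to be unitary Weingarten functions with parameters $n-\frac12$ and $n+\frac12$. This gives the Fourier expansions left open by Matsumoto. Moment formulas in all degrees are also obtained for $\rSO(2n)/\rU(n)$, $\rSU(n)/\rSO(n)$, $\rSU(2n)/\rSp(2n)$, and four exceptional symmetric spaces. The moments of an irreducible compact symmetric space, enlarged by a torus if necessary, admit a finite matrix recursion exactly when its restricted root system is classical.

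\medskip\noindent
\emph{Keywords}: Weingarten calculus, compact symmetric space, Jordan algebra, symmetric $R$-space.\\
Mathematics Subject Classification 2020: 15B52, 43A85, 17C40, 53C35.
\end{abstract}

\section{Introduction}

Let $V$ be a random point of a compact group or a compact symmetric space, realized as a set of matrices and carrying its invariant measure. Weingarten calculus writes the joint moments of the entries of $V$ as finite sums over permutations. It began with the asymptotic work of Weingarten \cite{W}, and it was made exact for $\rU(n)$, $\rO(n)$, and $\rSp(2n)$ in \cite{C,CS,CM09}. For symmetric spaces, Collins and Stolz \cite{CSt} studied the limit of large dimension. Matsumoto \cite{M12,M13} then proved an exact formula for each of the seven classical series, with a Weingarten function defined by a convolution. Recursions and combinatorial expansions have since been found for classes A~I and A~III \cite{CM17,CDM}, and the formulas have been applied in quantum information theory \cite{CKLW}.

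Matsumoto's calculus is incomplete in three respects. First, he diagonalized the convolution in five classes, but left open the Fourier expansions for the Bogoliubov--de Gennes (BdG) classes D~III and C~I \cite[\S6]{M13}. Second, he worked with $\rU(n)$ and $\rO(n)$. The irreducible spaces of classes A~I, A~II, and D~III are quotients of $\rSU(n)$ and $\rSO(n)$, and they have further nonzero moments. Third, the exceptional spaces were not treated. For a general compact group, Diez and Miaskiwskyi \cite{DM} define Weingarten functions as pseudo-inverses of Gram matrices of invariant tensors. The size of these matrices grows with the degree.

In this article we settle the first two points completely (see Figure~\ref{list}). For the third, we prove one moment formula for all symmetric $R$-spaces. It involves only matrices of a size independent of the degree. Up to coverings and a circle factor, it covers all classical spaces and the classes E~III, E~IV, E~VII, F~II. We then prove that no formula of this kind exists for any other irreducible compact symmetric space.

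\begin{figure}[ht]\centering
\begin{tabular}{|l|l|l|l|}\hline
Class & Space & Weights & Theorem\\ \hline
D III & $\rO(2n)/\rU(n)$ & $\Wg^{\rU}(\cdot;n-\half)$ & \ref{thm:BdG}\\
C I & $\rSp(2n)/\rU(n)$ & $\Wg^{\rU}(\cdot;n+\half)$ & \ref{thm:BdG}\\
D III & $\rSO(2n)/\rU(n)$ & $\Wg^{\rU}(\cdot;n\mp\half)$ & \ref{thm:SO}\\ \hline
A I & $\rSU(n)/\rSO(n)$ & $\Wg^{\rO}(\cdot;n+1+2q)$ & \ref{thm:SU}\\
A II & $\rSU(2n)/\rSp(2n)$ & $\Wg^{\rSp}(\cdot;n+\frac{q-1}2)$ & \ref{thm:SU}\\
E IV & $E_6/F_4$ & $\Wg^{\cJ}(\cdot;9+q)$ & \ref{thm:J}\\ \hline
E III & $E_6/\mathrm{Spin}(10)\rU(1)$ & resolvents on $\mathbb{R}^{27^2}$ & \ref{thm:R}\\
E VII & $E_7/E_6\rU(1)$ & resolvents on $\mathbb{R}^{56^2}$ & \ref{thm:R}\\
F II & $F_4/\mathrm{Spin}(9)$ & resolvents on $\mathbb{R}^{27}$ & \ref{thm:R}\\ \hline
\end{tabular}
\caption{\textbf{The ensembles of this article.} The integer $q$ is the number of determinant factors in the formula.}\label{list}
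\end{figure}

Several ingredients are known. We extract Weingarten functions from generating functions, as Novaes \cite{Nov} did for groups. For the BdG classes the generating function is Harish-Chandra's integral \cite{HC}, whose Schur expansion is a case of the Bessel series in \cite{BF}. The basis of the Fourier expansion consists of the bispherical functions computed by Ivanov \cite{Iv}. Section~4 rests on a norm formula of Faraut and Kor\'anyi \cite{FK}. The shift of parameter found there was known for the group $\rSU(n)$; see \cite{BVC} and its references. A product of resolvents also describes the Dunkl kernel, on a Cartan subspace and with the Weyl group in place of a compact Lie group; see \cite{DJO} and \cite[\S2.2]{JJLW}. Our use of the Laplacian in Section~5 is in the spirit of \cite{BOO}.

Section~2 fixes the notation and lifts class functions from $S_m$ to $S_{4m}$. The BdG ensembles are treated in Section~3, and the circular ensembles of determinant one in Section~4. Section~5 deals with symmetric $R$-spaces and the exceptional classes. Section~6 summarizes the results.

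\section{Weingarten functions for classical groups}

\subsection{Notation}

We follow \cite[\S2]{M13} and \cite{Mac}. For a partition $\lambda$, let $\chi^\lambda$ be the irreducible character, $f^\lambda$ its degree, and $\cI_\lambda$ the two-sided ideal that it generates in the convolution algebra of the symmetric group. The signature is $\epsilon$. Put
\begin{gather*}
C_\lambda(z)=\prod_{(i,j)\in\lambda}(z+j-i),\qquad
D_\lambda(z)=\prod_{(i,j)\in\lambda}(z+2j-i-1),\\
D'_\lambda(z)=\prod_{(i,j)\in\lambda}(2z-2i+j+1).
\end{gather*}
The unitary Weingarten function on $S_m$ is
$$\Wg^{\rU}(\cdot;z)=\frac1{m!}\sum_{\lambda\vdash m}\frac{f^\lambda}{C_\lambda(z)}\chi^\lambda .$$
It has no pole when $z-\frac12$ is an integer.

Let $H_k\subset S_{2k}$ be the stabilizer of the matching $\{1,2\},\dots,\{2k-1,2k\}$. Let $M_{2k}$ be the standard representatives of $S_{2k}/H_k$, identified with perfect matchings. Double cosets are indexed by coset-types $\mu\vdash k$. The representative $\sigma_\mu\in M_{2k}$ acts on consecutive blocks of lengths $2\mu_1,2\mu_2,\dots$. In each block it matches the two end points and matches the other points consecutively. Its signature is $+1$.

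With $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$, put
$$\delta_\sigma(\bm i,\bm j)=\prod_s\delta_{i_{\sigma(s)},j_s},\quad
\Delta_\sigma(\bm i)=\prod_s\delta_{i_{\sigma(2s-1)},i_{\sigma(2s)}},\quad
\Delta'_\sigma(\bm i)=\prod_sJ_{i_{\sigma(2s-1)},i_{\sigma(2s)}}.$$
For a matrix $X$ and $\bm i=(i_1,\dots,i_{2k})$, we write $X_{\bm i}=x_{i_1i_2}\cdots x_{i_{2k-1}i_{2k}}$. For $B\subset[k]$, the subsequence $\bm i_B$ consists of the pairs $(i_{2s-1},i_{2s})$ with $s\in B$. The Levi-Civita symbol is denoted by $\sgn$.

Set $(F\star F')(\sigma)=\sum_{\tau\in M_{2k}}F(\tau)F'(\tau^{-1}\sigma)$. The right $H_k$-invariant functions lie in $\bigoplus_{\mu\vdash k}\cI_{2\mu}$. The Fourier expansions of $\Wg^{\rO}$ and $\Wg^{\rSp}$ in \cite[\S2]{M13} give
\begin{equation}\label{eig}
F\star\Wg^{\rO}(\cdot;z)=\frac{F}{D_\mu(z)},\qquad
F'\star\Wg^{\rSp}(\cdot;z)=\frac{F'}{D'_\mu(z)}.
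\end{equation}
Here $F\in\cI_{2\mu}$ is right $H_k$-invariant, and $F'\in\cI_{\mu\cup\mu}$ satisfies $F'(\sigma\zeta)=\epsilon(\zeta)F'(\sigma)$ for $\zeta\in H_k$. A quotient is read as $0$ when its denominator vanishes. For a Haar matrix $R\in\rO(N)$ we have \cite{CS,CM09}
\begin{equation}\label{WgO}
\bE[r_{i_1j_1}\cdots r_{i_{2k}j_{2k}}]=\sum_{\sigma,\tau\in M_{2k}}\Delta_\sigma(\bm i)\Delta_\tau(\bm j)\Wg^{\rO}(\sigma^{-1}\tau;N).
\end{equation}

\subsection{Lifts of class functions}

Let $X$ be a skew-symmetric and $Y$ a symmetric matrix, both of size $2n$. Write $\pm\sqrt{-1}\,x_j$ for the eigenvalues of $X$ and $\pm y_j$ for those of $YJ$, and put $x^2=(x_1^2,\dots,x_n^2)$. Define
$$t_X(\sigma)=\sum_{\bm i}\Delta_\sigma(\bm i)X_{\bm i},\qquad
t'_Y(\sigma)=\sum_{\bm i}\Delta'_\sigma(\bm i)Y_{\bm i}\qquad(\sigma\in S_{2k}).$$
For $\zeta,\zeta'\in H_k$, relabeling the indices gives
\begin{equation}\label{tt}
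t_X(\zeta\sigma_\mu\zeta')=\epsilon(\zeta)\prod_j\Tr X^{\mu_j},\qquad
t'_Y(\zeta\sigma_\mu\zeta')=\epsilon(\zeta')\prod_j\bigl(-\Tr(YJ)^{\mu_j}\bigr).
\end{equation}
Both vanish if $\mu$ has an odd part.

Now let $k=2m$. Put $\eta(\zeta\sigma_{2\nu}\zeta')=\epsilon(\zeta)$ for $\nu\vdash m$, and $\eta=0$ on the other double cosets. This is well defined by \eqref{tt}, since $t_X(\sigma_{2\nu})\ne0$ for generic $X$. For a class function $f$ on $S_m$ and $\sigma\in S_{4m}$ of coset-type $2\nu$, define
$$f^\flat(\sigma)=(-1)^m\,2^{\ell(\nu)}\eta(\sigma)f(\nu),\qquad
f^\sharp(\sigma)=(-2)^{\ell(\nu)}\epsilon(\sigma)\eta(\sigma)f(\nu).$$
Both lifts are $0$ on the other coset-types. We put
$$\psi^\lambda=(\chi^\lambda)^\flat,\qquad \varphi^\lambda=(\chi^\lambda)^\sharp .$$
Let $\ch f=\sum_\nu z_\nu^{-1}f(\nu)p_\nu$ be the Frobenius characteristic, so that $\ch\chi^\lambda=s_\lambda$.

\begin{lem}\label{lem:lift}
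We have $t_X=\sum_{\lambda\vdash m}s_\lambda(x^2)\psi^\lambda$ and $t'_Y=\sum_{\lambda\vdash m}s_\lambda(y^2)\varphi^\lambda$. Moreover,
$$\sum_{\sigma\in M_{2k}}f^\flat(\sigma)t_X(\sigma)=2^kk!\,(\ch f)(x^2),\qquad
\sum_{\sigma\in M_{2k}}f^\sharp(\sigma)t'_Y(\sigma)=2^kk!\,(\ch f)(y^2).$$
\end{lem}

\begin{proof}
We have $\Tr X^{2j}=2(-1)^jp_j(x^2)$ and $\Tr(YJ)^{2j}=2p_j(y^2)$. By \eqref{tt}, $t_X$ is the $\flat$-lift of $\nu\mapsto p_\nu(x^2)$, and $t'_Y$ is the $\sharp$-lift of $\nu\mapsto p_\nu(y^2)$. The first claims follow from $p_\nu=\sum_\lambda\chi^\lambda(\nu)s_\lambda$.

In the two sums, a matching of coset-type $2\nu$ contributes $4^{\ell(\nu)}f(\nu)p_\nu$. There are $2^kk!/(4^{\ell(\nu)}z_\nu)$ such matchings \cite[VII, \S2]{Mac}.
\end{proof}

\section{BdG ensembles}

\subsection{Adjoint orbits}

We first treat arbitrary adjoint orbits of $\rO(2n)$, $\rSO(2n)$, and $\rSp(2n)$. For Hermitian and real symmetric matrices, the corresponding formulas are in \cite{CMS}.

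Let $A$ be a real skew-symmetric matrix of size $2n$ with eigenvalues $\pm\sqrt{-1}\,a_j$. Let $A'$ be a Hermitian matrix with $JA'$ symmetric and with eigenvalues $\pm a_j$. For a half-integer $z$, define a class function on $S_m$ and a power series by
$$f_{a,z}=\sum_{\substack{\lambda\vdash m\\ \ell(\lambda)\le n}}\frac{s_\lambda(a^2)}{4^mC_\lambda(n)C_\lambda(z)}\chi^\lambda,\qquad
\Phi_z(x)=\sum_{m\ge0}(\ch f_{a,z})(x^2).$$

\begin{lem}\label{lem:HC}
For Haar matrices $R\in\rSO(2n)$ and $S\in\rSp(2n)$, and for $X,Y$ as above,
\begin{align*}
\bE\exp\Bigl(\half\sum_{i,j}x_{ij}(R^\rT AR)_{ij}\Bigr)&=\Phi_{n-1/2}(x)+\frac{\Pf X\Pf A}{(2n-1)!!}\Phi_{n+1/2}(x),\\
\bE\exp\Bigl(\half\sum_{i,j}y_{ij}(S^\rT JA'S)_{ij}\Bigr)&=\Phi_{n+1/2}(y).
\end{align*}
If $R$ is a Haar matrix in $\rO(2n)$, the term with Pfaffians is absent.
\end{lem}

\begin{proof}
Harish-Chandra's formula \cite{HC} concerns a compact connected group and elements $x,a$ of a Cartan subalgebra. It states that the average of $e^{\langle x,\Ad(g)a\rangle}$ is a constant multiple of
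$$\sum_{w\in W}\det(w)e^{\langle x,wa\rangle}\Big/\prod_{\alpha>0}\alpha(x)\alpha(a).$$
By analytic continuation we may take $X$ real and $YJ$ Hermitian. The second exponent is $\half\Tr(YJ\,S^{-1}A'S)$. Choose signs so that $\Pf X=\prod x_j$ and $\Pf A=\prod a_j$, and let $\mathsf V$ be the Vandermonde determinant. The root systems $D_n$ and $C_n$ give constant multiples of
$$\frac{\det[\cosh x_ia_j]+\det[\sinh x_ia_j]}{\mathsf V(x^2)\mathsf V(a^2)}
\qquad\text{and}\qquad
\frac{\det[\sinh(y_ia_j)/(y_ia_j)]}{\mathsf V(y^2)\mathsf V(a^2)}.$$

For $g(t)=\sum_pc_pt^p$, the Cauchy--Binet formula gives
$$\frac{\det[g(x_i^2a_j^2)]}{\mathsf V(x^2)\mathsf V(a^2)}=\sum_{\ell(\lambda)\le n}\Bigl(\prod_{i=1}^nc_{\lambda_i+n-i}\Bigr)s_\lambda(x^2)s_\lambda(a^2).$$
If $c_p=1/(2p+\delta)!$ with $\delta\in\{0,1\}$, then
$$\prod_i\frac{c_{n-i}}{c_{\lambda_i+n-i}}=4^{|\lambda|}C_\lambda(n)C_\lambda(n-\half+\delta).$$
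The constants are fixed by the value $1$ at the origin, and $\prod_{p<n}(2p)!/(2p+1)!=1/(2n-1)!!$. This proves both formulas. Finally, conjugation by a reflection changes the sign of $\Pf A$.
\end{proof}

\begin{prop}\label{prop:orbit}
Let $\bm i\in[2n]^{2k}$. For Haar matrices $R\in\rO(2n)$ and $S\in\rSp(2n)$,
\begin{align}
\bE[(R^\rT AR)_{\bm i}]&=\sum_{\sigma\in M_{2k}}\Delta_\sigma(\bm i)f^\flat_{a,n-1/2}(\sigma),\label{orbO}\\
\bE[(S^\rT JA'S)_{\bm i}]&=\sum_{\sigma\in M_{2k}}\Delta'_\sigma(\bm i)f^\sharp_{a,n+1/2}(\sigma)\label{orbSp}
\end{align}
if $k=2m$. Both moments vanish if $k$ is odd. For a Haar matrix $R\in\rSO(2n)$, the moment is the same as for $\rO(2n)$ unless $k=n+2m'$ with an integer $m'\ge0$. In that case one adds
\begin{equation}\label{orbSO}
\frac{\Pf A}{(2n-1)!!}\sum_{\substack{B\subset[k]\\|B|=n}}\sgn(\bm i_B)\sum_{\sigma\in M_{4m'}}\Delta_\sigma(\bm i_{B^c})f^\flat_{a,n+1/2}(\sigma).
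\end{equation}
In all three formulas, $f_{a,z}$ may be replaced by any class function with the same characteristic in $n$ variables.
\end{prop}

\begin{proof}
Let $H_k$ permute the positions in $\bm i$. Both sides of \eqref{orbO} transform by $\epsilon$, and so does \eqref{orbSO}. A tensor with this symmetry is determined by its contractions with $X_{\bm i}$ for skew-symmetric $X$.

By Lemma~\ref{lem:HC}, the contraction of the moment is $2^kk!$ times the part of degree $k$ of the generating function. By Lemma~\ref{lem:lift}, the contraction of the right side of \eqref{orbO} is $2^kk!(\ch f_{a,n-1/2})(x^2)$. Since $\sum_{\bm j}\sgn(\bm j)X_{\bm j}=2^nn!\Pf X$, the contraction of the double sum in \eqref{orbSO} is
$$\binom kn2^nn!\Pf X\cdot2^{2m'}(2m')!\,(\ch f_{a,n+1/2})(x^2)=2^kk!\Pf X\,(\ch f_{a,n+1/2})(x^2).$$
These agree with the two terms in Lemma~\ref{lem:HC}.

The two sides of \eqref{orbSp} are $H_k$-invariant, and we contract them with $Y_{\bm i}$ in the same way. Only the characteristics in $n$ variables have been used.
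\end{proof}

\subsection{Classes D III and C I}

\emph{The setting for D III}: $\tilde V=R^\rT JR$, where $R$ is a Haar matrix in $\rO(2n)$.

\noindent\emph{The setting for C I}: $\tilde W=S^\rT JI'S$, where $S$ is a Haar matrix in $\rSp(2n)$ and $I'=\mathrm{diag}(I_n,-I_n)$.

These are the matrices $(\tilde v_{ij})$ and $(\tilde w_{ij})$ of \cite[\S5]{M13}. The Weingarten functions defined there are
$$\Wg^{\mathrm{D\,III}}(\cdot;n)=t_J\star\Wg^{\rO}(\cdot;2n),\qquad
\Wg^{\mathrm{C\,I}}(\cdot;n)=t'_{JI'}\star\Wg^{\rSp}(\cdot;n).$$
They vanish for odd $k$. For $k=2m$ we compare them with
$$\Wg^\flat(\cdot;z)=4^{-m}\Wg^{\rU}(\cdot;z)^\flat,\qquad
\Wg^\sharp(\cdot;z)=4^{-m}\Wg^{\rU}(\cdot;z)^\sharp,$$
where $\Wg^{\rU}$ is taken on $S_m$.

\begin{thm}\label{thm:BdG}
Let $k=2m$ and $n\ge1$. The functions $\psi^\lambda$ and $\varphi^\lambda$ belong to $\cI_{2\lambda\cup2\lambda}$, and we have the Fourier expansions
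\begin{align*}
\Wg^{\mathrm{D\,III}}(\cdot;n)&=\frac1{4^mm!}\sum_{\lambda\vdash m,\ \ell(\lambda)\le n}\frac{f^\lambda}{C_\lambda(n-\half)}\psi^\lambda,\\
\Wg^{\mathrm{C\,I}}(\cdot;n)&=\frac1{4^mm!}\sum_{\lambda\vdash m,\ \ell(\lambda)\le n}\frac{f^\lambda}{C_\lambda(n+\half)}\varphi^\lambda.
\end{align*}
In particular, for $n\ge m$ and $\nu\vdash m$,
\begin{align*}
\Wg^{\mathrm{D\,III}}(\sigma_{2\nu};n)&=(-1)^m\,2^{\ell(\nu)-2m}\,\Wg^{\rU}(\nu;n-\half),\\
\Wg^{\mathrm{C\,I}}(\sigma_{2\nu};n)&=(-1)^{\ell(\nu)}2^{\ell(\nu)-2m}\,\Wg^{\rU}(\nu;n+\half).
\end{align*}
For all $n$ and $m$, the moments are
$$\bE[\tilde V_{\bm i}]=\sum_{\sigma\in M_{2k}}\Delta_\sigma(\bm i)\Wg^\flat(\sigma;n-\half),\qquad
\bE[\tilde W_{\bm i}]=\sum_{\sigma\in M_{2k}}\Delta'_\sigma(\bm i)\Wg^\sharp(\sigma;n+\half).$$
\end{thm}

\begin{proof}
Multiplying the factors in pairs, we obtain
\begin{equation}\label{DD}
D_{\lambda\cup\lambda}(2n)=4^mC_\lambda(n)C_\lambda(n-\half),\qquad
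D'_{2\lambda}(n)=4^mC_\lambda(n)C_\lambda(n+\half).
\end{equation}

Suppose for the moment that $n\ge k$. By \eqref{WgO}, the left side of \eqref{orbO} equals $\sum_\sigma\Delta_\sigma(\bm i)(t_A\star\Wg^{\rO}(\cdot;2n))(\sigma)$. The tensors $\Delta_\sigma$, $\sigma\in M_{2k}$, are linearly independent, so $t_A\star\Wg^{\rO}(\cdot;2n)=f^\flat_{a,n-1/2}$. Expand $t_A$ by Lemma~\ref{lem:lift} and compare the coefficients of $s_\lambda(a^2)$. This gives
$$\psi^\lambda\star\Wg^{\rO}(\cdot;2n)=\psi^\lambda/D_{\lambda\cup\lambda}(2n)\qquad(n\ge k).$$
If $\psi^\lambda$ has a nonzero component in $\cI_{2\mu}$, then \eqref{eig} shows that $D_\mu=D_{\lambda\cup\lambda}$ as polynomials. The identity
$$\frac{D_\mu(z+2)}{D_\mu(z)}=\prod_{i=1}^k\frac{z+2\mu_i-i+1}{z-i+1}$$
shows that $D_\mu$ determines the strictly decreasing sequence $(2\mu_i-i)_{i\le k}$. Hence $\mu=\lambda\cup\lambda$ and $\psi^\lambda\in\cI_{2\lambda\cup2\lambda}$.

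Since $\chi^{\lambda'}(\nu)=(-1)^{m-\ell(\nu)}\chi^\lambda(\nu)$, we have $\varphi^\lambda=\epsilon\,\psi^{\lambda'}$. Multiplication by $\epsilon$ transposes the partition indexing an ideal. Thus $\varphi^\lambda\in\cI_{2\lambda\cup2\lambda}$ as well.

Now let $n$ be arbitrary. Lemma~\ref{lem:lift} gives $t_J=\sum_\lambda s_\lambda(1^n)\psi^\lambda$ and $t'_{JI'}=\sum_\lambda s_\lambda(1^n)\varphi^\lambda$. Here $s_\lambda(1^n)=f^\lambda C_\lambda(n)/m!$, which vanishes exactly when $\ell(\lambda)>n$. The Fourier expansions follow from \eqref{eig} and \eqref{DD}. For $n\ge m$ the restriction on $\ell(\lambda)$ is empty.

Finally, $f_{(1^n),z}$ and $4^{-m}\Wg^{\rU}(\cdot;z)$ differ only by characters with $\ell(\lambda)>n$. They have the same characteristic in $n$ variables, so Proposition~\ref{prop:orbit} gives the moment formulas.
\end{proof}

\begin{example}
Let $\mathrm{Cat}_j$ be the Catalan numbers. The value of $\Wg^{\rU}$ on a full cycle is $(-1)^{m-1}\mathrm{Cat}_{m-1}/\prod_{|j|<m}(z+j)$ \cite{C}. Hence, for $n\ge m$,
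$$\bE[\tilde v_{12}\tilde v_{23}\cdots\tilde v_{2m,1}]=\Wg^{\mathrm{D\,III}}(\sigma_{(2m)};n)=\frac{-\mathrm{Cat}_{m-1}}{\prod_{|j|<m}(2n-1+2j)},$$
$$\Wg^{\mathrm{C\,I}}(\sigma_{(2m)};n)=\frac{(-1)^m\mathrm{Cat}_{m-1}}{\prod_{|j|<m}(2n+1+2j)}.$$
The case $m=1$ agrees with the examples in \cite[\S5]{M13}.
\end{example}

\begin{remark}
By \eqref{tt}, $t_J(\sigma_{2\nu})=(-1)^{|\nu|}(2n)^{\ell(\nu)}$. In \cite[\S5.1]{M13} this value is printed with the sign $(-1)^{\ell(\nu)}$. We have used the definition given there.
\end{remark}

\subsection{Class D III with fixed Pfaffian}

\emph{The setting}: $\tilde V=R^\rT JR$, where $R$ is a Haar matrix in $\rSO(2n)$. This matrix is uniform on $\rSO(2n)/\rU(n)$, the set of skew-symmetric orthogonal matrices with Pfaffian $\Pf J=(-1)^{n(n-1)/2}$.

\begin{thm}\label{thm:SO}
For all $n,k\ge1$ and $\bm i\in[2n]^{2k}$,
\begin{align*}
\bE[\tilde V_{\bm i}]={}&\sum_{\sigma\in M_{2k}}\Delta_\sigma(\bm i)\Wg^\flat(\sigma;n-\half)\\
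&+\frac{\Pf J}{(2n-1)!!}\sum_{\substack{B\subset[k]\\|B|=n}}\sgn(\bm i_B)\sum_{\sigma\in M_{2(k-n)}}\Delta_\sigma(\bm i_{B^c})\Wg^\flat(\sigma;n+\half).
\end{align*}
The first term is present only for even $k$, and the second only for even $k-n\ge0$. For $k=n$ the inner sum is $1$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:orbit} to $A=J$, and replace $f_{(1^n),z}$ by $4^{-m}\Wg^{\rU}(\cdot;z)$ as above.
\end{proof}

\begin{example}
For $n=2$ we get $\bE[\tilde v_{12}\tilde v_{34}]=-\frac13$ and $\bE[\tilde v_{12}^3\tilde v_{34}]=-\frac15$. Both moments vanish on $\rO(4)/\rU(2)$.
\end{example}

\section{Special circular ensembles}

\subsection{Jordan algebras}

Let $\cJ$ be a simple Euclidean Jordan algebra with unit $e$, rank $r\ge2$, and Peirce constant $d$. Put $z_0=1+(r-1)d/2$. On the complexification $\cJ_\bC$ we have the trace $\tr$, the determinant $\det$, and the conjugation with respect to $\cJ$. Let
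$$\Sigma=\{v\in\cJ_\bC\mid\bar v=v^{-1}\},\qquad\Sigma_1=\{v\in\Sigma\mid\det v=1\}.$$
The unitary part of the structure group acts transitively on $\Sigma$, and its subgroup preserving $\det$ acts transitively on $\Sigma_1$. If $V$ is uniform on $\Sigma_1$, then $V$ times an independent uniform phase is uniform on $\Sigma$.

Let $Z_\lambda$ be the Jack symmetric functions with parameter $2/d$, normalized by $\sum_{\lambda\vdash k}Z_\lambda=p_1^k$. Put
$$[z]_\lambda=\prod_{(i,j)\in\lambda}\Bigl(z+j-1-\frac d2(i-1)\Bigr).$$
We define a class function on $S_k$ by
$$\sum_{\pi\in S_k}\Wg^{\cJ}(\pi;z)\,p_\pi=\sum_{\lambda\vdash k,\ \ell(\lambda)\le r}\frac{Z_\lambda}{[z]_\lambda},$$
where $p_\pi$ is the power sum of the cycle-type of $\pi$.

Let $L(x)$ be multiplication by $x$, and put $x\Box y=L(xy)+[L(x),L(y)]$. We write $F(x,y)$ for the image of a symmetric function $F$ under the specialization
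$$p_j\longmapsto p_j(x,y)=\tr\bigl(((x\Box y)^{j-1}x)\,y\bigr).$$

We use the following facts from \cite[Chapter XI]{FK}. The polynomials on $\cJ_\bC$ are a direct sum of spaces $\mathcal P_\lambda$, $\ell(\lambda)\le r$, and $\det^q\mathcal P_\lambda=\mathcal P_{\lambda+(q^r)}$. These spaces are orthogonal for both the Fischer product and the product of $L^2(\Sigma)$. On $\mathcal P_\lambda$, the first product is $[z_0]_\lambda$ times the second. The Fischer reproducing kernels $K_\lambda(x,\bar y)$ satisfy $e^{\tr(xy)}=\sum_\lambda K_\lambda(x,y)$. Finally, $|\lambda|!\,K_\lambda(x,e)$ is $Z_\lambda$ evaluated at the eigenvalues of $x$.

\begin{thm}\label{thm:J}
Let $V$ be uniform on $\Sigma_1$. For $x,y\in\cJ_\bC$ and integers $k,q\ge0$,
$$\bE\bigl[\tr(xV)^{k+qr}\tr(y\overline V)^k\bigr]=\frac{(k+qr)!}{[z_0]_{(q^r)}}(\det x)^q\sum_{\pi\in S_k}\Wg^{\cJ}(\pi;z_0+q)\,p_\pi(x,y).$$
A moment vanishes if its degrees in $V$ and $\overline V$ are not congruent modulo $r$.
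\end{thm}

\begin{proof}
Both $K_\lambda(x,y)$ and $p_j(x,y)$ are invariant under $(x,y)\mapsto(gx,(g^\rT)^{-1}y)$ for $g$ in the structure group. The orbit of $e$ is open, and $p_j(x,e)=\tr x^j$. Hence $|\lambda|!\,K_\lambda(x,y)=Z_\lambda(x,y)$, and $Z_\lambda(x,y)=0$ if $\ell(\lambda)>r$.

The quoted facts give, for $p\in\mathcal P_\mu$,
$$\int_\Sigma e^{\tr(x\bar v)}p(v)\,dv=\frac{p(x)}{[z_0]_\mu}.$$
Take $p(v)=(\det v)^qK_\lambda(v,y)$ and sum over $\lambda\vdash k$. Since $[z_0]_{\lambda+(q^r)}=[z_0]_{(q^r)}[z_0+q]_\lambda$, we obtain
$$\int_\Sigma\frac{\tr(x\bar v)^{k+qr}}{(k+qr)!}\tr(yv)^k(\det v)^q\,dv
=\frac{(\det x)^q}{[z_0]_{(q^r)}}\sum_{\lambda\vdash k,\ \ell(\lambda)\le r}\frac{Z_\lambda(x,y)}{[z_0+q]_\lambda}.$$
The integrand is unchanged when $v$ is multiplied by a phase. We may therefore integrate over $\Sigma_1$, where $\det v=1$. Replacing $v$ by $\bar v$ gives the formula. The last claim follows from the symmetry $V\mapsto e^{2\pi\sqrt{-1}/r}V$.
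\end{proof}

\subsection{Classes A I and A II}

\emph{The setting for A I}: $\tilde V=U^\rT U$, where $U$ is a Haar matrix in $\rSU(n)$, $n\ge2$. Here $d=1$ and $z_0=(n+1)/2$. For $\bm i\in[n]^{2n}$, let $\mathsf d(\bm i)$ be the coefficient of $t_1\cdots t_n$ in $\det\sum_s\frac{t_s}2(E_{i_{2s-1}i_{2s}}+E_{i_{2s}i_{2s-1}})$, where the $E_{ab}$ are the matrix units.

\noindent\emph{The setting for A II}: $\tilde V=U^\rT JU$, where $U$ is a Haar matrix in $\rSU(2n)$, $n\ge2$. Here $d=4$ and $z_0=2n-1$. For $\bm i\in[2n]^{2n}$, let $\mathsf d(\bm i)=\sgn(\bm i)/\Pf J$.

\begin{thm}\label{thm:SU}
Let $\bm i$ have length $2(k+qn)$ and $\bm j$ have length $2k$. Then
$$\bE\bigl[\tilde V_{\bm i}\,\overline{\tilde V_{\bm j}}\bigr]
=\frac1{[z_0]_{(q^n)}}\sum_{B_1,\dots,B_q}\ \prod_{t=1}^q\mathsf d(\bm i_{B_t})\sum_{\sigma\in S_{2k}}\delta_\sigma(\bm i_{B^c},\bm j)\,\Wg(\sigma),$$
where
$$\Wg=\Wg^{\rO}(\cdot;n+1+2q)\quad\text{for A I},\qquad
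\Wg=\Wg^{\rSp}\bigl(\cdot;n+\tfrac{q-1}2\bigr)\quad\text{for A II}.$$
The outer sum runs over ordered $q$-tuples of disjoint $n$-element subsets of $[k+qn]$, and $B$ is their union. The inner sum is a rational function of the parameter of $\Wg$, evaluated after cancellation of poles. All other moments are conjugates of these or vanish.
\end{thm}

\begin{proof}
For A~I, $\cJ_\bC$ consists of the symmetric matrices and $V=\tilde V$. The entry $\tilde v_{ab}$ is $\tr(xV)$ with $x=\half(E_{ab}+E_{ba})$, and $p_j(x,y)=\Tr(xy)^j$.

For A~II, $\cJ_\bC$ consists of the matrices $x$ with $Jx$ skew-symmetric. We have $\tr=\half\Tr$, $\bar x=x^*$, and $V=J^{-1}\tilde V$. Write $x=\xi J^{-1}$ and $y=J^{-1}\upsilon$ with $\xi,\upsilon$ skew-symmetric. Then
\begin{gather*}
\tr(xV)=\sum_{a<b}\xi_{ab}\tilde v_{ab},\qquad
\tr(y\overline V)=\sum_{a<b}\upsilon_{ab}\overline{\tilde v_{ab}},\\
\det x=\frac{\Pf\xi}{\Pf J},\qquad p_j(x,y)=\half\Tr(\xi\upsilon^\rT)^j.
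\end{gather*}

In both cases $V$ is uniform on $\Sigma_1$ and $r=n$. Polarize Theorem~\ref{thm:J} in $x$ and $y$, at the matrices corresponding to the pairs in $\bm i$ and $\bm j$. We obtain the stated formula with the inner sum replaced by $N(\bm i_{B^c},\bm j;z_0+q)$. Here $k!\,N(\cdot,\cdot;z)$ is the multilinear coefficient of $\sum_{\lambda\vdash k}Z_\lambda(x,y)/[z]_\lambda$.

For fixed indices, $N$ is a rational function of $z$. By the expressions for $p_j(x,y)$, it does not depend on $n$. When $q=0$ the moments are insensitive to phases, so they are those of the circular ensembles over the full unitary group. By \cite[\S3]{M13}, for all large $n$ the value of $N(\bm i',\bm j;z)$ at $z=z_0$ is
$$\sum_\sigma\delta_\sigma(\bm i',\bm j)\Wg^{\rO}(\sigma;2z)\quad\text{for A I},\qquad
\sum_\sigma\delta_\sigma(\bm i',\bm j)\Wg^{\rSp}(\sigma;z/2)\quad\text{for A II}.$$
Rational functions that agree at infinitely many points are equal. It remains to put $z=z_0+q$.
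\end{proof}

\subsection{Class E IV}

\emph{The setting for E IV}: $\cJ$ is the $27$-dimensional Albert algebra, so $r=3$, $d=8$, and $z_0=9$. The space $\Sigma_1$ is the orbit $E_6\cdot e\simeq E_6/F_4$.

The polarization of Theorem~\ref{thm:J} gives every moment of the coordinates of $V$ and $\overline V$. The Weingarten function is $\Wg^{\cJ}(\cdot;9+q)$.

\begin{example}
We have $\Wg^{\cJ}(\mathrm{id}_1;z)=1/z$ and
$$\Wg^{\cJ}(\mathrm{id}_2;z)=\frac{z-3}{z(z+1)(z-4)},\qquad
\Wg^{\cJ}((1\ 2);z)=\frac{-1}{z(z+1)(z-4)}.$$
Thus $\bE[(\tr V)^3]=\frac2{15}$ and $\bE[|\tr V|^4]=\frac{17}{75}$.
\end{example}

\section{Exceptional ensembles}

\subsection{Symmetric $R$-spaces}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a noncompact simple real Lie algebra. Let $\kappa$ be a positive multiple of the Killing form. Define an inner product by $\langle\cdot,\cdot\rangle=\kappa$ on $\fp$ and $-\kappa$ on $\fk$. Suppose that $0\ne h\in\fp$ satisfies $(\ad h)^3=\ad h$, and let $\fg_{-1},\fg_0,\fg_1$ be the eigenspaces of $\ad h$. Let $K$ be a compact connected group with Lie algebra $\fk$. The orbit $\Ad(K)h\subset\fp$ is called a \emph{symmetric $R$-space}.

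By the classification \cite{KN}, these orbits include the following.
\begin{itemize}
\item The classes A~I, A~II, A~III, BD~I, C~II, D~III, C~I, for $\fg=\mathfrak{sp}(2n,\mathbb R)$, $\mathfrak{so}^*(4n)$, $\mathfrak{sl}(n,\bC)$, $\mathfrak{sl}(n,\mathbb R)$, $\mathfrak{sl}(n,\mathbb H)$, $\mathfrak{so}(2n,\bC)$, $\mathfrak{sp}(2n,\bC)$.
\item The classical groups, for $\fg=\mathfrak{su}(n,n)$, $\mathfrak{so}(n,n)$, $\mathfrak{sp}(n,n)$.
\item The classes E~III, E~VII, F~II, E~IV, for $\fg=\mathfrak e_6(\bC)$, $\mathfrak e_7(\bC)$, $\mathfrak e_{6(-26)}$, $\mathfrak e_{7(-25)}$.
\end{itemize}
In classes A~I, A~II, E~IV and for $\rU(n)$, the orbit has locally an extra circle factor.

Choose a finite-dimensional $(\fg,K)$-module $\mathcal U$, a vector $u\in\mathcal U$, and a $K$-invariant linear form $u^*$ such that
\begin{equation}\label{adm}
\fg_1u=0,\qquad Xu=\kappa(X,h)u\quad(X\in\fg_0),\qquad u^*(u)=1.
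\end{equation}
Such a choice always exists. Indeed, let $\kappa$ be the Killing form and $p=\dim\fg_1$. Take $\mathcal U=\bigwedge^p\fg\otimes\bigwedge^p\fg$ and $u=\omega\otimes\omega$, with $\omega$ a unit vector in $\bigwedge^p\fg_1$, and let $u^*$ be the inner product. Then \eqref{adm} holds because $\fg_1$ is abelian and $\kappa(X,h)=2\Tr(\ad X|_{\fg_1})$ for $X\in\fg_0$.

For an orthonormal basis $(T_a)$ of $\fk$, the Casimir operator $\mathcal C=-\sum_aT_a^2$ on $\mathcal U$ has nonnegative eigenvalues. Put
$$\sR_j=(j+\mathcal C)^{-1}\quad(j\ge1),\qquad u_0=\int_Kgu\,dg.$$

\begin{thm}\label{thm:R}
Let $V$ be uniform on $\Ad(K)h$. For all $k\ge1$ and $x_1,\dots,x_k\in\fp$,
$$\bE\bigl[\langle x_1,V\rangle\cdots\langle x_k,V\rangle\bigr]
=\sum_{\sigma\in S_k}u^*\bigl(\sR_k\,x_{\sigma(k)}\,\sR_{k-1}\,x_{\sigma(k-1)}\cdots\sR_1\,x_{\sigma(1)}\,u_0\bigr).$$
\end{thm}

\begin{proof}
Fix $x\in\fp$. For $g\in K$, put $V=\Ad(g)h$, $w=gu$, and $f=\langle x,V\rangle$. Let $D_a$ be the derivative at $t=0$ along $g\mapsto\exp(tT_a)g$.

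Decompose $x=x^{(-1)}+x^{(0)}+x^{(1)}$ into eigenvectors of $\ad V$. By \eqref{adm}, $x^{(1)}w=0$ and $x^{(0)}w=fw$. Next,
$$D_af=\kappa(x,[T_a,V])=-\langle[V,x],T_a\rangle .$$
As $[V,x]\in\fk$, it follows that $\sum_a(D_af)T_a=-[V,x]=x^{(-1)}-x^{(1)}$. Since $D_aw=T_aw$, we conclude that
$$xw=fw+\sum_a(D_af)(D_aw).$$

Multiply by $jf^{j-1}$ and integrate over $K$. Integration by parts gives
$$\sum_a\bE[D_a(f^j)D_aw]=-\sum_a\bE[f^jT_a^2w]=\mathcal C\,\bE[f^jw].$$
So the vectors $u_j=\bE[f^jw]$ satisfy $j\,xu_{j-1}=(j+\mathcal C)u_j$. Hence $u_k=k!\,\sR_kx\cdots\sR_1xu_0$. Since $u^*(w)=1$, we have $\bE[f^k]=u^*(u_k)$. Polarization in $x$ completes the proof.
\end{proof}

\subsection{Classes E III, E VII, and F II}

\emph{The setting for E III and E VII}: $K=E_6$ or $E_7$, acting on $\bC^N$ with $N=27$ or $56$. The random point is the projector $P$ onto a Haar translate of the highest weight line.

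Let $(\cdot,\cdot)$ be the invariant form for which roots have squared length $2$. Take $\fg=\fk_\bC$ and $\kappa=2\,\mathrm{Re}(\cdot,\cdot)$, and let $h$ be the highest weight. Let $\mathcal U$ be the space of Hermitian matrices, with the action $X\cdot A=XA+AX^*$. Let $u$ be the projector onto the highest weight line, and $u^*=\Tr$. Then \eqref{adm} holds, $u_0=I_N/N$, and $\langle x,V\rangle=2\Tr(xP)$.

With $x\circ A=\half(xA+Ax)$, Theorem~\ref{thm:R} becomes
$$\bE\prod_{s=1}^k\Tr(x_sP)=\frac1N\sum_{\sigma\in S_k}\Tr\sR_k\bigl(x_{\sigma(k)}\circ\sR_{k-1}(\cdots x_{\sigma(2)}\circ\sR_1(x_{\sigma(1)})\cdots)\bigr)$$
for $x_s\in\sqrt{-1}\,\fk$. On the constituent of $\mathcal U$ with highest weight $\lambda$, the operator $\mathcal C$ is the scalar $\half(\lambda,\lambda+2\rho)$. The values are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Class & Constituents of $\mathcal U$ & Eigenvalues of $\mathcal C$\\ \hline
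E III & $1,\ 78,\ 650$ & $0,\ 12,\ 18$\\
E VII & $1,\ 133,\ 1539,\ 1463$ & $0,\ 18,\ 28,\ 30$\\ \hline
\end{tabular}
\end{center}
The Cartan involution attached to the point $V$ is $1-2(\ad V)^2$, so the moments of its entries are included.

\begin{example}
For $E_7$ we have $\Tr x^2=12(x,x)$ and $\Tr x^4=(\Tr x^2)^2/24$, and $x^2$ lies in $1\oplus1539$. The formula gives $\bE[\Tr(xP)^2]=\frac3{266}(x,x)$ and $\bE[\Tr(xP)^4]=\frac1{2660}(x,x)^2$.
\end{example}

\emph{The setting for F II}: $K=F_4$, and $P$ is a uniform primitive idempotent in the Albert algebra $\cJ$.

Take $\mathcal U=\cJ$, on which $\fp$ acts by multiplication by traceless elements. Let $u$ be a primitive idempotent, $h=2L(u-e/3)$, and $u^*=\tr$. Scale $\kappa$ so that $\kappa(L(x),h)=\tr(xu)$. Then \eqref{adm} holds and $u_0=e/3$.

The operator $\mathcal C$ is a scalar $c$ on the $26$-dimensional traceless part. For traceless $x$, Schur's lemma gives $\bE[\tr(xP)^2]=\frac23\cdot\frac1{26}\tr x^2$, while Theorem~\ref{thm:R} gives $\tr x^2/(3(1+c))$. Thus $c=12$, and the moments are given by Theorem~\ref{thm:R} with
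$$\sR_j\,a=\frac1{j+12}\Bigl(a+\frac4j\tr(a)\,e\Bigr).$$

\subsection{The remaining classes}

Let $V$ be a bounded random vector in a Euclidean space $E$. We say that $V$ has a \emph{finite recursion} if
\begin{equation}\label{rec}
\bE[\langle x,V\rangle^k]=u^*\bigl(\mathsf A(k,x)\cdots\mathsf A(1,x)u_0\bigr)\qquad(k\ge0,\ x\in E)
\end{equation}
for a vector $u_0$, a covector $u^*$, and square matrices $\mathsf A(j,x)$ of a fixed size. We require the entries of $\mathsf A(j,x)$ to be polynomials in $x$ whose coefficients are rational in $j$, with no pole at $j=1,2,\dots$ or at $j=\infty$. Theorem~\ref{thm:R} is the case $\mathsf A(j,x)=j\sR_jx$.

\begin{thm}\label{thm:iff}
Let $G/K$ be an irreducible compact symmetric space, with $G$ and $G/K$ simply connected. The following are equivalent.
\begin{enumerate}
\item The restricted root system of $G/K$ is of type $A$, $B$, $C$, $BC$, or $D$.
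\item There are a torus $T$ (possibly trivial), an orthogonal representation $E$ of $G\times T$, and a vector $v\in E$ fixed by $K$ but not by $G$, such that $V=gv$ has a finite recursion for Haar distributed $g\in G\times T$.
\end{enumerate}
\end{thm}

The proof uses a lemma which holds for any compact connected group $\hat G$ acting orthogonally on $E$. We extend $\langle\cdot,\cdot\rangle$ bilinearly to $E_\bC$.

\begin{lem}\label{lem:crit}
Let $v\ne0$, and suppose that $V=gv$, $g\in\hat G$, satisfies \eqref{rec}. Let $x\in E_\bC$ and $a\in\hat G_\bC$ satisfy $\langle x,Xav\rangle=0$ for all $X$ in the Lie algebra of $\hat G_\bC$. Then $\langle x,av\rangle$ is an eigenvalue of $\mathsf A(\infty,x)$.
\end{lem}

\begin{proof}
First let $x$ be real, and suppose that the maximum $b$ of $\langle x,V\rangle$ is positive. We claim that $b$ is an eigenvalue of $\mathsf A(\infty,x)$.

Write $\mathsf A(j,x)=Q(j)/P(j)$, where $P$ is a monic scalar polynomial of degree $D\ge1$. Then $Q$ has degree at most $D$, and its coefficient of $j^D$ is $\mathsf A(\infty,x)$. The series
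$$F(t)=\sum_{k\ge0}t^k\mathsf A(k,x)\cdots\mathsf A(1,x)u_0$$
converges near $0$. With $\vartheta=t\,d/dt$, it satisfies
$$P(\vartheta)F-tQ(\vartheta+1)F=P(0)u_0 .$$
The leading coefficient of this linear differential equation is $t^D(1-t\mathsf A(\infty,x))$.

If $b$ is not an eigenvalue, then $F$ continues analytically, along a path in the upper half-plane, to a disc around $1/b$. The same then holds for $u^*F(t)=\bE[(1-t\langle x,V\rangle)^{-1}]$. This last function is holomorphic on a small such disc slit along $[1/b,\infty)$, so it extends across the slit. By Stieltjes inversion, the law of $\langle x,V\rangle$ has no mass near $b$. This contradicts the definition of $b$ and proves the claim.

Now let $\mathcal N\subset E$ be the normal space to the orbit at $v$. It contains $v$. On the orbit, $\langle v,\cdot\rangle$ has a unique and nondegenerate maximum at $v$. For $y\in\mathcal N$ near $v$, the point $v$ is still critical for $\langle y,\cdot\rangle$, so it is still the maximum point. By the claim,
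$$\det\bigl(\langle y,v\rangle-\mathsf A(\infty,gy)\bigr)=0$$
for all $g\in\hat G$ and all $y$ in an open subset of $\mathcal N$. By analytic continuation, this holds on $\hat G_\bC\times\mathcal N_\bC$. The hypothesis says that $a^{-1}x\in\mathcal N_\bC$, so we may take $g=a$ and $y=a^{-1}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By Cartan's classification \cite[Chapter X]{Hel}, the spaces in (1) are the classical ones, including the classical groups, and E~III, E~IV, E~VII, F~II. Each of them, multiplied by a circle if necessary, covers a symmetric $R$-space listed in Section~5.1. So (1) implies (2) by Theorem~\ref{thm:R}.

Suppose that (2) holds and that the restricted root system is $G_2$, $F_4$, $E_6$, $E_7$, or $E_8$. Let $r$ be its rank and $W$ its Weyl group. Let $\fa_0$ be a Cartan subspace of $G/K$, let $\ft$ be the Lie algebra of $T$, and put $\fa=\fa_0\oplus\ft$. Decompose $v=\sum_{\nu\in\Lambda}v_\nu$ into nonzero $\fa$-weight vectors in $E_\bC$.

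Since $v$ is real, $\Lambda=-\Lambda$ and $\langle v_{-\nu},v_\nu\rangle=\|v_\nu\|^2>0$. Since $v$ is $K$-fixed, $\Lambda$ is $W$-stable. Some $\nu\in\Lambda$ is nonzero on $\fa_0$, because $G=K\exp(\fa_0)K$ does not fix $v$.

\emph{Step 1: a linear relation.} In the five cases, a nonzero $W$-orbit has at least $6$, $24$, $27$, $56$, $240$ elements, hence more than $2r$. If $\nu$ vanishes on $\ft$, then $W\nu$ contains more than $r$ pairwise non-proportional elements in a space of dimension $r$. Otherwise all elements of $W\nu$ are pairwise non-proportional, and they lie in a space of dimension $r+1$.

In either case there is a minimal real relation
$$b_1\nu_1+\dots+b_s\nu_s=0,\qquad s\ge3,$$
among pairwise non-proportional elements of $\Lambda$. Order it so that $|b_1|$ is smallest. After replacing some $\nu_i$ by $-\nu_i$, we have $b_1<0<b_2,\dots,b_s$. Then $b:=\sum_ib_i>0$. The weights $\nu_2,\dots,\nu_s$ are independent, so there is $H\in\sqrt{-1}\,\fa$ with $\nu_i(H)=1$ for $i\ge2$. The relation gives $\nu_1(H)>0$ too.

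\emph{Step 2: critical points.} For real $t$ and $\tau$, put
$$a=\exp(\tau H),\qquad x=t\sum_{i=1}^sb_i\,e^{-\tau\nu_i(H)}\frac{v_{-\nu_i}}{\|v_{\nu_i}\|^2}.$$
Then $\langle x,av\rangle=tb$. We check that $\langle x,Xav\rangle=0$ for $X$ in each part of the restricted root decomposition.

For $X\in\fa_\bC$, the value is $t\sum_ib_i\nu_i(X)=0$. If $X$ lies in the centralizer of $\fa$ in $\fk_\bC$, then $Xav=aXv=0$.

Finally, let $X$ be a root vector for a restricted root $\beta$. In each of the five root systems there is a root $\alpha$ with $\beta(\alpha^\vee)$ odd. The element $\gamma=\exp(\pi\sqrt{-1}\,\alpha^\vee)$ lies in $K$, since it is the image of $-I\in\rSO(2)$ under the $\mathrm{SL}_2$-homomorphism attached to $\alpha$ \cite[\S VII.5]{Kn}. It fixes $v$ and commutes with $\fa$, so it fixes each $v_\nu$. Hence it fixes $x$ and $av$. As $\Ad(\gamma)X=-X$, we get $\langle x,Xav\rangle=0$.

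\emph{Step 3: the contradiction.} By Lemma~\ref{lem:crit}, $tb$ is an eigenvalue of $\mathsf A(\infty,x)$. As $\tau\to+\infty$ with $t$ fixed, $x$ tends to $0$. So $tb$ is an eigenvalue of the single matrix $\mathsf A(\infty,0)$ for every real $t$. This is impossible because $b\ne0$.
\end{proof}

\section{Conclusion}

All seven Weingarten functions of \cite{M13} now have Fourier expansions. In the four non-chiral classes, the Weingarten function of $G/K$ is that of $K$ with a shifted parameter, up to the lifts $\flat$ and $\sharp$:
\begin{itemize}
\item $\Wg^{\rO}(\cdot;n+1)$ for A~I and $\Wg^{\rSp}(\cdot;n-\half)$ for A~II, by \cite{M12,M13};
\item $\Wg^{\rU}(\cdot;n-\half)$ for D~III and $\Wg^{\rU}(\cdot;n+\half)$ for C~I, by Theorem~\ref{thm:BdG}.
\end{itemize}
Passing to the special groups changes only the ensembles A~I, A~II, and D~III. Each determinant or Pfaffian in the moment formula then shifts the parameter once more. Class E~IV follows the same pattern. Classes E~III, E~VII, and F~II have sums over $S_k$ whose weights are resolvents of one fixed matrix.

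We have no moment formula for E~I, E~II, E~V, E~VI, E~VIII, E~IX, F~I, G, or the five exceptional groups. Theorem~\ref{thm:iff} shows that these are exactly the irreducible cases in which a formula of the form \eqref{rec} is impossible. It does not exclude formulas of another shape.

\end{document}
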